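\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quotients of varieties of general type]{Quotients of varieties of general type and fixed point ratios}
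\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act faithfully on an $n$-dimensional variety $W$ of general type, and let $H$ be a subgroup. We show that $W/H$ is of general type, with almost the largest possible volume, if every non-trivial element of $G$ fixes a small enough proportion of $G/H$. The threshold is independent of $W$ and $G$. As a consequence, the number of subgroups of prime order whose quotient is not of general type is bounded in terms of $n$. We also obtain a Hurwitz bound for non-Galois covers, and restrictions of Guralnick--Thompson type on monodromy groups in every dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{fixed point ratio} $\fpr(g,\Omega)$ of a permutation $g$ of a finite set $\Omega$ is the proportion of points that it fixes. Fixed point ratios control the genera of quotients of curves. If $G$ acts faithfully on a curve $W$ of genus at least two and $\fpr(g,G/H)\leq\epsilon$ for all $g\neq 1$, then the Riemann--Hurwitz formula and the Hurwitz bound give
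\begin{equation}\label{eq:curves}
\deg K_{W/H}\geq (1-85\epsilon)\,\frac{\deg K_W}{|H|}.
\end{equation}
The strength of this estimate is that the constant depends neither on the curve nor on the group. Estimates of this kind are the geometric input in the solution of the Guralnick--Thompson conjecture on monodromy groups of covers of curves.

In higher dimensions the argument breaks down. A quotient that is \'etale in codimension one may have smaller Kodaira dimension, because its singularities impose conditions on pluricanonical forms. As $W$ and $G$ vary, there is no bound on the number or on the type of these singularities. We prove that the estimate nevertheless holds in every dimension. Volumes and Kodaira dimensions are always those of smooth projective models.

\begin{theorem}\label{introthm:volume}
For every positive integer $n$ and every $0<\eta<1$ there is $\epsilon=\epsilon(n,\eta)>0$ with the following property. Let $W$ be an $n$-dimensional variety of general type and let $H\leqslant G\leqslant\Bir(W)$. Assume that $\fpr(g,G/H)\leq\epsilon$ for every $g\in G\setminus\{1\}$. Then $W/H$ is of general type, and
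\[
\vol(W/H)\geq(1-\eta)\,\frac{\vol(W)}{|H|}.
\]
\end{theorem}

The inequality $\vol(W/H)\leq\vol(W)/|H|$ always holds, so the estimate is asymptotically sharp. The threshold must depend on $n$ (Example~\ref{ex:product}).

Let us place the theorem among earlier results. Hacon, McKernan, and Xu proved the Hurwitz bound in all dimensions: $|G|\leq c(n)\vol(W)$~\cite{HMX13}. Their theorem concerns $W/G$ as an orbifold, and it does not determine the Kodaira dimension of the underlying variety. Koll\'ar and Larsen studied the Kodaira dimension of quotients of Calabi--Yau varieties~\cite{KL09}. The closest results on general type that we know of concern modular varieties. Borisov showed that all but finitely many subgroups of finite index in ${\rm Sp}(4,\zz)$ give threefolds of general type~\cite{Bor99}; see also~\cite{Tai82,GHS07,Ma18}. These works rely on an explicit description of the stabilizers and their fixed loci. We are not aware of a published version of~\eqref{eq:curves} that is uniform over all varieties of a given dimension $n\geq2$.

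Theorem~\ref{introthm:volume} is a special case of Theorem~\ref{thm:main}, which treats families of subgroups. That theorem also extends to all dimensions a classical consequence of the Castelnuovo--Severi inequality: a curve of genus at least two has boundedly many hyperelliptic and bielliptic involutions (see~\cite{Acc94}).

\begin{theorem}\label{introthm:CS}
There is a constant $k(n)$ with the following property. Let $W$ be an $n$-dimensional variety of general type. Let $H_1,\dots,H_k\leqslant\Bir(W)$ be subgroups with pairwise trivial intersections such that no $W/H_i$ is of general type. Then $k\leq k(n)$.
\end{theorem}

Thus, up to birational equivalence, $W$ is a double cover of a variety not of general type in at most $k(n)$ ways. The same bound holds for Galois covers of all prime degrees taken together.

Next, let $f\colon Y\dashrightarrow X$ be a dominant generically finite map. Its \emph{monodromy group} is the Galois group of the Galois closure of $\cc(Y)/\cc(X)$, acting on a general fiber. If $f$ is Galois, then non-trivial elements have no fixed points. Hence the following statement extends the bound of~\cite{HMX13} to non-Galois covers.

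\begin{theorem}\label{introthm:hurwitz}
There are constants $\epsilon(n)>0$ and $C(n)$ with the following property. Let $f\colon Y\dashrightarrow X$ be a dominant map of $n$-dimensional varieties whose Galois closure is of general type. Assume that every non-trivial element of the monodromy group has fixed point ratio at most $\epsilon(n)$. Then $Y$ is of general type and $\deg f\leq C(n)\vol(Y)$.
\end{theorem}

Guralnick and Thompson conjectured that, apart from cyclic and alternating groups, only finitely many simple groups are composition factors of monodromy groups of maps from curves of bounded genus~\cite{GT90}. Liebeck and Saxl treated groups of Lie type over large fields~\cite{LS91}, and Frohardt and Magaard completed the proof~\cite{FM01}; see also~\cite{Bur17,NZ24}. For composition factors the statement already fails for $\pp^2$ (Example~\ref{ex:elliptic}), so we consider minimal normal subgroups. A map $f$ is \emph{indecomposable} if $\cc(Y)/\cc(X)$ has no proper intermediate field.

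\begin{theorem}\label{introthm:monodromy}
For every $n$ and $v$ there is $q_0=q_0(n,v)$ with the following property. Let $Y$ be an $n$-dimensional variety such that every variety of general type dominated by $Y$ has volume at most $v$. Let $f\colon Y\dashrightarrow X$ be an indecomposable dominant generically finite map. If a minimal normal subgroup of the monodromy group of $f$ is a power of a simple group of Lie type over $\ff_q$, then $q\leq q_0$.
\end{theorem}

Every variety $Y$ satisfies the hypothesis for some $v$, since it dominates only finitely many varieties of general type up to birational equivalence~\cite{HM06}. When $Y$ is not of general type, our proof of Theorem~\ref{introthm:monodromy} uses two results from recent preprints, stated in Theorem~\ref{thm:recent}. Theorems~\ref{introthm:volume}, \ref{introthm:CS}, and~\ref{introthm:hurwitz} do not depend on them. We do not bound the rank of classical groups over small fields, so Theorem~\ref{introthm:monodromy} is an analogue of~\cite{LS91} and not of~\cite{FM01} (see Question~\ref{q:small}).

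\subsection{Sketch of the proofs}
An $H$-invariant pluricanonical form descends to a resolution of $W/H$ if it vanishes to high order along every divisor over $W$ with non-trivial inertia in $H$. It suffices to find one invariant form of bounded weight that vanishes to very high order along all these divisors. This reduction is the low weight form trick from the theory of modular varieties~\cite{GHS07}. The problem is to construct the form with no information on the fixed loci.

In Section~\ref{sec:projection} we construct a generically finite map $W/G\dashrightarrow\pp^n$, of some degree $d$, and a $G$-invariant section $s$ of bounded degree that vanishes on the ramification of $W$ over $\pp^n$. We also find $d[G:H]$ independent $H$-invariant sections of bounded degree. The section $s$ takes care of the divisors along which it vanishes to high order.

The other divisors are detected by arcs in the cone over $W/G$ that have bounded contact with $\{s=0\}$. In Section~\ref{sec:arcs} we place the jets of these arcs in families of total degree $O(d)$. The main tool is a form of Hensel's lemma whose constants do not depend on the singularities.

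Each family has a monodromy element $g\in G$. It imposes conditions only if $g\neq1$, and only on the sheets of $W/H\to W/G$ fixed by $g$. So there are $O(\epsilon d[G:H])$ conditions in total, and for small $\epsilon$ some section satisfies all of them. This count is made in Section~\ref{sec:main}. In Section~\ref{sec:monodromy} we prove Theorem~\ref{introthm:monodromy} by showing that the monodromy group acts faithfully on a variety of general type dominated by the Galois closure.

\section{Preliminaries}

This section fixes the terminology and lists the standard results that we use. Varieties are irreducible and defined over $\cc$.

\subsection{Quotients}
If $W$ is of general type, then $\Bir(W)$ is finite. For a finite group $G\leqslant\Bir(W)$, a \emph{$G$-model} is a smooth projective birational model on which $G$ acts regularly. Every divisorial valuation of $\cc(W)$ is given by a prime divisor $E$ on some $G$-model. For $H\leqslant G$, the elements of $H$ that fix $E$ pointwise form a cyclic group. Its order $e_H(E)$ is the ramification index of $E$ over $W/H$.

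\begin{lemma}\label{lem:descent}
Let $W$ be an $n$-dimensional variety of general type, let $H\leqslant G\leqslant\Bir(W)$, and let $\rho>w$ be positive integers. Assume that there is a non-zero form $\omega\in H^0(W,wK_W)^H$ with $\ord_E\omega\geq\rho\, e_H(E)$ for every divisor $E$ over $W$ with $e_H(E)>1$. Then
\[
\vol(W/H)\geq\left(1-\frac{w}{\rho}\right)^n\frac{\vol(W)}{|H|}.
\]
\end{lemma}

\begin{proof}
An invariant $m$-canonical form is regular on a smooth model of $W/H$ if it has order at least $m(e_H(E)-1)$ along every $E$. Hence multiplication by $\omega^j$ embeds $H^0(W,j(\rho-w)K_W)^H$ into the space of $j\rho$-canonical forms on that model. For $j$ sufficiently divisible, the first space has dimension $(j(\rho-w))^n\vol(W)/(n!\,|H|)+o(j^n)$.
\end{proof}

Let $W_0$ be the canonical model of $W$~\cite{BCHM10} and let $X_0=W_0/G$. Then $K_{W_0}$ is the pull-back of $K_{X_0}+B$, where $(X_0,B)$ is klt and the coefficients of $B$ have the form $1-1/e$. We have
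\[
H^0(X_0,\lfloor m(K_{X_0}+B)\rfloor)=H^0(W,mK_W)^G,\qquad (K_{X_0}+B)^n=\vol(W)/|G|.
\]
The next statement is~\cite[Theorem 1.3]{HMX14} applied to this pair; see also~\cite{HMX13}.

\begin{theorem}\label{thm:HMX}
There is $m_0=m_0(n)$ such that $|\lfloor m_0(K_{X_0}+B)\rfloor|$ defines a birational map. In particular, $\vol(W)/|G|\geq m_0^{-n}$.
\end{theorem}

\subsection{Linear systems}
We need four facts about nef divisors.

\begin{lemma}\label{lem:standard}
Let $X$ be a smooth projective variety of dimension $n$ and let $A$ be a big base point free divisor.
\begin{enumerate}
\item We have $h^0(A)\leq A^n+n$.
\item If $N$ is a nef $\qq$-divisor and $cA^n>nN\cdot A^{n-1}$, then $cA-N$ is big.
\item If $D$ is a big integral divisor, then $H^0(K_X+D+(n+1)A)\neq0$.
\item If $A=\pi^*\mathcal O(1)$ for a morphism $\pi\colon X\to\pp^n$, then $\pi_*\mathcal O_X(K_X+(n+1)A)$ is globally generated.
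\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the lower bound for the degree of a non-degenerate variety. Part (2) is Siu's criterion~\cite[Theorem 2.2.15]{Laz04}. By Nadel vanishing~\cite[Theorem 11.2.12]{Laz04}, the function $t\mapsto h^0(\mathcal O_X(K_X+D+tA)\otimes\mathcal J(\|D\|))$ is a polynomial of degree at most $n$ for $t\geq1$. It is non-zero for large $t$, so it is non-zero for some $t\leq n+1$. This gives (3). The sheaf in (4) is $0$-regular by the Grauert--Riemenschneider and Kawamata--Viehweg vanishing theorems.
\end{proof}

By passing to a resolution, (1) also holds on normal projective varieties. The \emph{degree} of a locally closed subvariety of affine space is the degree of its projective closure.

\section{Invariant projections}\label{sec:projection}

The goal of this section is to present $W$ as a cover of $\pp^n$ whose ramification is controlled by sections of bounded degree. First we find many invariant forms of bounded weight. The argument is K\"uchle's estimate for multiple point Seshadri constants~\cite{Kuc96}.

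\begin{lemma}\label{lem:many}
There is $m=m(n)$ such that, for every $n$-dimensional variety $W$ of general type and every $G\leqslant\Bir(W)$, the space $H^0(W,mK_W)^G$ has dimension at least $\vol(W)/|G|$ and defines a birational map on $W/G$.
\end{lemma}

\begin{proof}
Let $X\to X_0$ be a resolution such that the pull-back $L$ of $K_{X_0}+B$ has simple normal crossing support. Put $r=\lceil L^n\rceil$. Choose a countable algebraically closed field $k_0$ over which these data are defined. Let $p_1,\dots,p_r\in X(\cc)$ be independent generic points over $k_0$.

Let $C$ be an irreducible curve with multiplicity $\mu_i$ at $p_i$, and suppose that $\mu_j>0$. The birational system of Theorem~\ref{thm:HMX} has a member through $p_j$ that does not contain $C$. Hence $\mu_j\leq m_0L\cdot C$. Since $L^n>r-1$, there is an effective $D\sim_\qq L$ with multiplicity at least one at every $p_i$ with $i\neq j$. We can choose $D$ defined over $k_0(p_i: i\neq j)$, and then $p_j\notin D$. So $C\not\subset D$ and $\sum_{i\neq j}\mu_i\leq L\cdot C$. Altogether, $\sum_i\mu_i\leq(m_0+1)L\cdot C$.

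It follows that $(m_0+1)L-\sum E_i$ is nef on the blow-up of the points $p_i$. Put $m'=(n+1)(m_0+1)$. Then $m'L-n\sum E_i$ is nef and big. By Kawamata--Viehweg vanishing, the sections of $K_X+\lceil m'L\rceil$ separate the points $p_i$. As the coefficients of $B$ have the form $1-1/e$, the push-forward of this divisor to $X_0$ is $\lfloor(m'+1)(K_{X_0}+B)\rfloor$. Hence $\dim H^0(W,(m'+1)K_W)^G\geq r$. We take $m=m'+1+m_0$.
\end{proof}

\begin{notation}\label{not:rings}
Let $W$ be a $G$-model and let $\pi\colon W\to\pp^n$ be a $G$-invariant generically finite morphism of degree $d|G|$. We write $A$ for the pull-back of a hyperplane to any variety over $\pp^n$. We set
\[
P=\cc[x_0,\dots,x_n],\qquad S=\bigoplus_{j\geq0}H^0(W,jA),\qquad R=S^G.
\]
The rings $R$ and $S$ are normal graded domains, finite over $P$, and $R$ has rank $d$. We denote by $\Tr\colon R\to P$ the trace. The derivations $\partial_i=\partial/\partial x_i$ extend to the fraction field of $S$ and commute with $G$. A prime divisor on a variety over $\pp^n$ is \emph{visible} if its image in $\pp^n$ is a divisor. By normality, a rational section of $jA$ on $W$ that is regular along all visible divisors lies in $S_j$.
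\end{notation}

\begin{proposition}\label{prop:projection}
There are positive integers $m$ and $c$, depending only on $n$, with the following property. Let $W$ be an $n$-dimensional variety of general type and let $G\leqslant\Bir(W)$. Then some $G$-model admits a morphism $\pi$ as in Notation~\ref{not:rings} such that:
\begin{enumerate}
\item the line bundle $mK_W-A$ has a non-zero $G$-invariant section;
\item there are finitely many $a_i,b_i\in R_c$ such that $s:=\sum_ia_ib_i$ is non-zero and
\begin{equation}\label{eq:trace}
su=\sum_ia_i\Tr(b_iu)\quad\text{for all }u\in R;
\end{equation}
\item the ring $S[1/s]$ is \'etale over $P$, and $s\,\partial_iS\subseteq S$ for all $i$;
\item for every $H\leqslant G$ we have $\dim S_{2c}^H\geq d[G:H]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the morphism.}
Take $m$ from Lemma~\ref{lem:many}. Let $X\to X_0$ be a resolution on which the moving part $A$ of $H^0(W,mK_W)^G$ is base point free. Choose $n+1$ sections without common zeros. They define $X\to\pp^n$ of degree $d=A^n$. We replace $W$ with a $G$-model that maps to $X$ and to $W_0$. Then (1) holds.

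Let $L$ denote the pull-back of $K_{X_0}+B$. On $X$ we have $L^n\leq h^0(A)\leq(n+1)d$ by Lemma~\ref{lem:many} and Lemma~\ref{lem:standard}(1). Since $mL-A$ is effective and $L$ and $A$ are nef,
\begin{equation}\label{eq:LA}
L\cdot A^{n-1}\leq m^{n-1}L^n\leq(n+1)m^{n-1}d.
\end{equation}

\emph{Step 2: a section vanishing on the ramification.}
Let $J\in H^0(W,K_W+(n+1)A)^G$ be the Jacobian of $\pi$. After an equivariant blow-up, we can write ${\rm div}(J)=M+F$, where $F$ is the fixed part of $|K_W+(n+1)A|$ and $|M|$ is base point free. By Lemma~\ref{lem:standard}(4), no component of $F$ is visible.

Put $m_1=1+(n+1)m$. By (1), the system $|M|$ plus a fixed effective divisor is contained in $|m_1K_W|$. Every member of $|m_1K_W|$ contains the exceptional divisor $m_1(K_W-L)$ of $W\to W_0$. Hence $m_1L-M$ is $\qq$-linearly equivalent to an effective divisor.

The divisor $M$ is $G$-invariant, so it descends to an effective nef $\qq$-Cartier $\qq$-divisor on $W/G$. Let $N$ be its pull-back to a resolution $X'$ of $W/G$. By~\eqref{eq:LA},
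\[
N\cdot A^{n-1}\leq m_1(n+1)m^{n-1}d.
\]
For a visible divisor $D\subset X'$, let $e_1$ be its ramification index over $\pp^n$, and let $e_2$ be the ramification index of $W$ over $D$. The coefficient of $D$ in $N$ is $e_1-1/e_2$. Define
\[
\Delta=\sum_{D\text{ visible},\ e_1e_2>1}(2e_1-1)D.
\]
Then $\Delta\leq3N$. By Lemma~\ref{lem:standard}(2), there is $c_0=c_0(n)$ such that $c_0A-\Delta$ is big. By Lemma~\ref{lem:standard}(3), the divisor $K_{X'}+(n+1)A+c_0A-\Delta$ has a non-zero section. Now $K_{X'}+(n+1)A$ is linearly equivalent to the ramification divisor of $X'\to\pp^n$, whose coefficient at $D$ is $e_1-1$. We obtain a non-zero $s_0\in R_{c_0}$ with $\ord_Ds_0\geq e_1$ whenever $e_1e_2>1$. On $W$, this says that $s_0$ vanishes along each ramified visible divisor to order at least the ramification index.

\emph{Step 3: the trace identity.}
We extend a section from the diagonal of $X\times X$, in the spirit of~\cite{DEL00}. Let $V_0$ be the blow-up of the diagonal of $\pp^n\times\pp^n$, with exceptional divisor $E_0$. Let $V$ be a smooth projective model of $X\times X$ that maps to $V_0$ and to the blow-up of the diagonal of $X\times X$. Let $E\subset V$ be the strict transform of the exceptional divisor of the latter blow-up. We may assume that $E$ is smooth.

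The divisor $\mathcal O(1,1)-E_0$ is base point free. So $M_0=(n+1)\mathcal O(1,1)-nE_0$ is nef and big, and so is its pull-back $M_V$ to $V$. By adjunction, $K_{E_0}+M_0|_{E_0}\sim0$. Since $E\to E_0$ is dominant and generically finite, $K_E+M_V|_E$ has a non-zero section. By Kawamata--Viehweg vanishing, it lifts to a section
\[
\Phi=\sum_i\alpha_i\otimes\beta_i\in H^0(V,K_V+E+M_V)\subseteq H^0(X,K_X+(n+1)A)^{\otimes2}.
\]
Consider a component of $X\times_{\pp^n}X$ that dominates $\pp^n$. The divisor obtained by blowing it up has discrepancy $n-1$ over $X\times X$, and multiplicity one in the pull-back of $E_0$. As a twisted canonical form on $V$, the section $\Phi$ has order exactly $n-1$ along $E$, and at least $n$ along the other such divisors. Hence, on $X\times X$, it is not identically zero on the diagonal, and it vanishes on the other dominant components.

Let $J_X$ be the Jacobian of $X\to\pp^n$. By Step 2, $s_0\alpha_i/J_X$ and $s_0\beta_i/J_X$ lie in $R_{c_0}$. Put
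\[
c=2c_0,\qquad a_i=s_0^2\alpha_i/J_X,\qquad b_i=s_0^2\beta_i/J_X.
\]
Then $s=\sum a_ib_i$ is a non-zero multiple of $s_0$ in $R$. Moreover, $\sum a_i(p)b_i(p')=0$ for distinct points $p,p'$ in a general fiber of $\Spec R\to\Spec P$. Evaluating both sides of~\eqref{eq:trace} on such a fiber proves (2).

\emph{Step 4: conclusion.}
By Step 2, the normal ring $S[1/s]$ is unramified over $P$ in codimension one. It is \'etale by purity~\cite[X, 3.1]{SGA1}. Along a divisor with ramification index $e$, the derivation $\partial_i$ has a pole of order at most $e-1$. Hence $s\partial_i$ preserves $S$, which proves (3).

Finally, $\alpha\mapsto s\alpha/J$ is an equivariant embedding of $H^0(W,K_W+(n+1)A)$ into $S_{2c}$. By Lemma~\ref{lem:standard}(4), every function on a general fiber of $\pi$ is the restriction of some $\alpha/J$. This fiber has $d[G:H]$ orbits under $H$. Taking $H$-invariants gives (4).
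\end{proof}

\section{Arcs of bounded contact order}\label{sec:arcs}

Here we parametrize the arcs of $\Spec R$ along which $s$ has bounded order. For the relation between contact loci and divisorial valuations on smooth varieties, see~\cite{ELM04}. We keep the data of Proposition~\ref{prop:projection}. Let $R'\subseteq R$ be the $P$-subalgebra generated by the $a_i$ and $b_i$, and put $U=\Spec R[1/s]$. By part (3) of the proposition, $G$ acts freely on $\Spec S[1/s]$. So $\Spec S[1/s]\to U$ is a $G$-torsor, and $U$ is \'etale over $\Spec P$.

The first lemma is a variant of the approximation lemmas of Tougeron and Elkik~\cite{Elk73}. We deduce it directly from~\eqref{eq:trace}.

\begin{lemma}\label{lem:hensel}
Let $(\Lambda,\mm)$ be a power series ring in finitely many variables over a field containing $\cc$, equipped with a $\cc$-algebra homomorphism $P\to\Lambda$. Let $\lambda,\theta\in\Lambda$ be non-zero with $\theta\in\lambda^4\mm$. Let $\varphi\colon R'\to\Lambda/(\theta)$ be a $P$-algebra homomorphism with $\varphi(s)=\lambda\bmod\theta$.

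Then there is a $P$-algebra homomorphism $\gamma\colon R\to\Lambda$ that agrees with $\varphi$ on $R'$ modulo $\theta/\lambda^2$. It is the only $P$-algebra homomorphism $R\to\Lambda$ that agrees with $\varphi$ on $R'$ modulo $\lambda\mm$.
\end{lemma}

\begin{proof}
Let $\Lambda^+$ be the integral closure of $\Lambda$ in an algebraic closure of its fraction field. Since $\Lambda$ is henselian, $\Lambda^+$ is local. Let $\mm^+$ be its maximal ideal.

We first prove uniqueness for maps to $\Lambda^+$. Suppose that $\gamma,\gamma'\colon R\to\Lambda^+$ both agree with $\varphi$ modulo $\lambda\mm^+$. For $u\in R$, we compute $\sum_{i,j}\gamma(a_i)\gamma'(a_j)\Tr(b_ib_ju)$ in two ways using~\eqref{eq:trace}. This gives
\[
\gamma'(u)\cdot\gamma'(s)\sum_i\gamma(a_i)\gamma'(b_i)=\gamma(u)\cdot\gamma(s)\sum_j\gamma'(a_j)\gamma(b_j).
\]
The case $u=1$ shows that the coefficients of $\gamma'(u)$ and $\gamma(u)$ are equal. Each is a product of two elements of $\lambda(1+\mm^+)$, so it is non-zero. Hence $\gamma=\gamma'$.

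For existence, put $Q=R'\otimes_P\Lambda$ and extend $\varphi$ and $\Tr$ linearly to $Q$. The identity~\eqref{eq:trace} holds in $Q$. For $u\in Q$, let $\tilde u\in\Lambda$ be any lift of $\varphi(u)$. Put $h=\sum\tilde a_ib_i\in Q$, so that $\varphi(h)=\varphi(s)$. Applying $\varphi$ to~\eqref{eq:trace}, we get
\begin{equation}\label{eq:h}
\Tr(hu)\equiv\lambda\tilde u\pmod\theta.
\end{equation}
In particular, $\Tr(hb_i(u-\tilde u))\in\theta\Lambda$. Using~\eqref{eq:trace} again,
\begin{equation}\label{eq:eigen}
sh\,(u-\tilde u)\in\theta Q\quad\text{for all }u\in Q.
\end{equation}

Extend $P\to\Lambda$ to a map from the absolute integral closure of $P$ to $\Lambda^+$. Composing it with the $d$ embeddings of $R$ into that closure, we obtain $P$-algebra homomorphisms $p_1,\dots,p_d\colon R\to\Lambda^+$ with $\Tr=\sum p_j$. We also write $p_j$ for the induced maps on $Q$. Put $\iota_j=p_j(sh)/\lambda^2$. By~\eqref{eq:eigen} with $u=sh$,
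\[
\iota_j^2-\iota_j\in(\theta/\lambda^4)\Lambda^+.
\]
Hence $\iota_j\in\Lambda^+$. By~\eqref{eq:h} with $u=s$, we have $\sum\iota_j\in1+\mm$. So some $\iota_j$ is a unit, and we let $\gamma$ be the corresponding $p_j$.

By~\eqref{eq:eigen}, $\gamma(u)-\tilde u\in(\theta/\lambda^2)\Lambda^+$ for all $u\in R'$. The Galois conjugates of $\gamma$ over $\Lambda$ satisfy the same congruence, so they equal $\gamma$ by uniqueness. As $\Lambda$ is normal, $\gamma$ takes values in $\Lambda$ and the congruence holds in $\Lambda$.
\end{proof}

\begin{notation}\label{not:jets}
Fix a positive integer $\rho$, and put $\ell=4\rho$ and $D=(n+1)\ell$. A \emph{jet} is a homomorphism $R'\to\cc[t]/(t^\ell)$. We write $u^{(j)}$ for the coefficient of $t^j$ in the image of $u$. The jets form a closed subset of the affine space with coordinates $x_i^{(j)},a_i^{(j)},b_i^{(j)}$ for $0\leq j<\ell$. Let $Z$ be the closure of the set of jets that come from jets of $U$. For $0\leq r<\rho$, put
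\[
Z_r=Z\cap\{s^{(0)}=\dots=s^{(r-1)}=0,\ s^{(r)}\neq0\}.
\]
Let $\mathcal T$ be the set of irreducible components of $Z_0,\dots,Z_{\rho-1}$.
\end{notation}

For a multi-index $\alpha$, Proposition~\ref{prop:projection}(3) and induction on $|\alpha|$ give
\begin{equation}\label{eq:der}
s^{2|\alpha|}\partial^\alpha S\subseteq S\qquad\text{and}\qquad s^{2|\alpha|}\partial^\alpha R\subseteq R.
\end{equation}

\begin{lemma}\label{lem:degree}
We have $\sum_{T\in\mathcal T}\deg T\leq C_1d$, where $C_1=2^\rho((4\ell+1)c)^D$.
\end{lemma}

\begin{proof}
Since $U$ is \'etale over $\Spec P$, its space of jets is $\Spec\widetilde R[1/s]$, where $\widetilde R=R[x_i^{(j)}:0\leq i\leq n,\ 1\leq j<\ell]$. In particular, $Z$ is irreducible of dimension $D$. On this space, $u^{(j)}$ is the coefficient of $t^j$ in
\[
\sum_\alpha\frac{\partial^\alpha u}{\alpha!}\Big(\sum_{j'\geq1}x^{(j')}t^{j'}\Big)^\alpha.
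\]
Give the variables $x_i^{(j)}$ degree one. By~\eqref{eq:der}, the product of $s^{2\ell}$ with any coordinate function is an element of $\widetilde R$ of degree at most $(4\ell+1)c$. Hence multiplication by $s^{2\ell k}$ embeds the polynomial functions of degree at most $k$ on $Z$ into the part of $\widetilde R$ of degree at most $(4\ell+1)ck$. The ring $\widetilde R$ is a finite graded module of rank $d$ over a polynomial ring in $D$ variables. Comparing leading terms of Hilbert polynomials gives $\deg Z\leq((4\ell+1)c)^Dd$.

Each $s^{(j)}$ is a quadratic polynomial in the coordinates. By B\'ezout's inequality, the degrees of the components of $Z_r$ add up to at most $2^r\deg Z$. Summing over $r<\rho$ finishes the proof.
\end{proof}

\begin{definition}\label{def:monodromy}
Put $e=|G|$ and fix a primitive $e$-th root of unity $\zeta$. It acts on series in $t^{1/e}$ by $t^{1/e}\mapsto\zeta t^{1/e}$. Let $\kappa\supseteq\cc$ be a field and let $\gamma\colon R\to\kappa[[t]]$ be a homomorphism with $\gamma(s)\neq0$. A \emph{lift} of $\gamma$ is an extension $\Gamma\colon S\to\bar\kappa[[t^{1/e}]]$. The \emph{monodromy} of $\Gamma$ is the unique $g\in G$ with $\Gamma\circ g=\zeta\circ\Gamma$.
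\end{definition}

A $G$-torsor over $\kappa((t))$ splits over $\kappa'((t^{1/e}))$ for some finite extension $\kappa'/\kappa$, and $S$ is integral over $R$. So lifts exist, their coefficients lie in such a field $\kappa'$, and $G$ permutes them simply transitively. If $\Gamma$ has monodromy $g$, then $\Gamma\circ h$ has monodromy $h^{-1}gh$. For $H\leqslant G$, the extensions of $\gamma$ to homomorphisms $S^H\to\bar\kappa[[t]]$ correspond bijectively to the cosets $hH$ fixed by $g$, through $hH\mapsto\Gamma\circ h|_{S^H}$.

\begin{notation}\label{not:generic}
Let $T$ be a component of $Z_r$ and put $\kappa=\cc(T)$. The generic point of $T$ is a homomorphism $\varphi_T\colon R'\to\kappa[t]/(t^\ell)$. Define $P\to\kappa[[t]]$ by $x_i\mapsto\sum_{j<\ell}x_i^{(j)}t^j$. Lemma~\ref{lem:hensel} gives a homomorphism $\gamma_T\colon R\to\kappa[[t]]$ that agrees with $\varphi_T$ modulo $t^{\ell-2r}$. We fix a lift $\Gamma_T$, with coefficients in a finite extension $\kappa'/\kappa$, and denote its monodromy by $g_T$. We write
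\[
\Gamma_T(u)=\sum_{j\in\frac1e\zz_{\geq0}}u_j\,t^j\quad\text{for }u\in S,\qquad\text{and}\qquad\beta=s^{(r)}|_T\in\kappa^*.
\]
\end{notation}

\begin{lemma}\label{lem:poles}
Let $\nu$ be a divisorial valuation of $\kappa'$. Let $a\geq0$ be the largest order of a pole of a coordinate function of $T$ along $\nu$, with $a=0$ if there is no pole. Then, for every homogeneous $u\in S$ and every $j$,
\[
\nu(u_j)+j\,\nu(\beta)\geq-(\deg u+2cj)\,a.
\]
\end{lemma}

\begin{proof}
Embed the valued field $\kappa'$ into $F=k((z))$, where $k$ is algebraically closed and $\nu(z)=1$. Multiply $\varphi_T$, $\gamma_T$, and $\Gamma_T$ by $z^{ai}$ on elements of degree $i$. This gives homomorphisms $\varphi$, $\gamma$, and $\Gamma$, where $\varphi$ has coefficients in $k[[z]]$. The leading coefficient of $\varphi(s)$ is $\beta'=z^{2ca}\beta$.

Put $y=t/\beta'$ and $\Lambda=k[[z,y]]\subseteq F[[t]]$. We regard $\varphi$ as a map to $\Lambda/(\theta)$ with $\theta=t^\ell=(\beta'y)^\ell$. The polynomial $\lambda$ of degree less than $\ell$ that represents $\varphi(s)$ equals $\beta'^{\,r+1}y^r$ times a unit of $\Lambda$. Since $\ell\geq4r+4$, we have $\theta\in\lambda^4\mm$. So Lemma~\ref{lem:hensel} gives a homomorphism $R\to\Lambda$. By the uniqueness part of that lemma over $F[[t]]$, this homomorphism is $\gamma$. Moreover, $\gamma(s)$ is a unit times a monomial in $z$ and $y$.

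Hence $\gamma$ defines a $G$-torsor over $\Lambda[1/zy]$. By Abhyankar's lemma~\cite[XIII, 5.3]{SGA1}, it splits after adjoining $z^{1/e}$ and $y^{1/e}$. As $S$ is integral over $R$, every lift of $\gamma$ takes values in the normal ring $k[[z^{1/e},y^{1/e}]]$. The coefficient of $y^j$ in $\Gamma(u)$ is $z^{a\deg u}\beta'^{\,j}u_j$, so this element has non-negative valuation.
\end{proof}

The last lemma of the section shows that the finitely many lifts $\Gamma_T$ account for all arcs of contact order less than $\rho$.

\begin{lemma}\label{lem:specialize}
Let $\gamma\colon R\to\cc[[t]]$ be a homomorphism with $\ord_t\gamma(s)<\rho$. Let $\Gamma$ be a lift with monodromy $g$. Then there are $T\in\mathcal T$ and $h\in G$ such that $g=h^{-1}g_Th$ and, for every $u\in S$,
\[
\ord_t\Gamma_T(hu)\geq\rho\quad\Longrightarrow\quad\ord_t\Gamma(u)\geq\rho.
\]
\end{lemma}

\begin{proof}
Put $r=\ord_t\gamma(s)$. Choose $\xi_i\in t^\ell\cc[[t]]$ such that $\gamma(x_i)+\xi_i$ is a polynomial of degree less than $\ell$. By~\eqref{eq:der}, the Taylor series
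\[
u\longmapsto\sum_\alpha\Gamma(\partial^\alpha u)\,\xi^\alpha/\alpha!
\]
converges. It defines a homomorphism on $S$ that is congruent to $\Gamma$ modulo $t^{\ell-2r}$ and has the same monodromy. Since $\ell-2r>\rho$, we may replace $\Gamma$ with it. So we assume that each $\gamma(x_i)$ is a polynomial of degree less than $\ell$.

Let $p$ be the jet of $\gamma$. Substituting $t+z$ for $t$ gives a jet over $\cc[[z]]$. Its generic point is a jet of $U$ and its closed point is $p$. Hence $p\in Z_r$. Let $T$ be a component of $Z_r$ through $p$, and let $T'$ be the normalization of $T$ in $\kappa'$. On $T'$ the coordinates are regular and $\beta$ is a unit. By Lemma~\ref{lem:poles}, all coefficients $u_j$ are regular on $T'$.

Evaluating them at a point over $p$ gives a homomorphism $\Gamma_p\colon S\to\cc[[t^{1/e}]]$ with $\Gamma_p\circ g_T=\zeta\circ\Gamma_p$. It agrees with $\gamma$ on $P$, and on $R'$ modulo $t^{\ell-2r}$. By the uniqueness in Lemma~\ref{lem:hensel}, it is a lift of $\gamma$. So $\Gamma=\Gamma_p\circ h$ for some $h\in G$, and both assertions follow.
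\end{proof}

\section{Volumes of quotients}\label{sec:main}

We can now prove the main result, in its version for families of subgroups.

\begin{theorem}\label{thm:main}
For every $n$ and every $0<\eta<1$ there is $\epsilon=\epsilon(n,\eta)>0$ with the following property. Let $W$ be an $n$-dimensional variety of general type, let $G\leqslant\Bir(W)$, and let $H_1,\dots,H_k$ be subgroups of $G$. Assume that
\[
\frac1k\sum_{i=1}^k\fpr(g,G/H_i)\leq\epsilon\quad\text{for every }g\in G\setminus\{1\}.
\]
Then $\vol(W/H_i)\geq(1-\eta)\vol(W)/|H_i|$ for at least $(1-\eta)k$ indices $i$.
\end{theorem}

\begin{proof}
Take the data of Proposition~\ref{prop:projection}. Choose $\rho>4cm$, depending only on $n$ and $\eta$, with $(1-4cm/\rho)^n\geq1-\eta$. We use Notations~\ref{not:jets} and~\ref{not:generic} with this $\rho$.

\emph{Step 1: counting conditions.}
Fix $H\leqslant G$. We say that $\sigma\in S_{2c}^H$ is \emph{admissible} if
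\[
\ord_t\Gamma_T(h\sigma)\geq\rho\quad\text{for all }T\in\mathcal T\text{ and }h\in G\text{ with }h^{-1}g_Th\in H\setminus\{1\}.
\]
Put $C_2=\rho((2c\rho)^D+D)$. We claim that the admissible elements form a subspace of codimension at most
\begin{equation}\label{eq:count}
C_2\,[G:H]\sum_{T\in\mathcal T,\ g_T\neq1}\deg T\cdot\fpr(g_T,G/H).
\end{equation}

Fix $T$ with $g_T\neq1$ and put $\kappa=\cc(T)$. The maps $\Gamma_T\circ h|_{S^H}$ in the definition are the extensions of $\gamma_T$ to homomorphisms $S^H\to\bar\kappa[[t]]$. There are $[G:H]\fpr(g_T,G/H)$ of them. The Galois group of $\bar\kappa/\kappa$ permutes them, and conjugate maps impose the same condition on $\sigma$.

Consider one of these maps, with a Galois orbit of size $f$. Its coefficients lie in an extension of $\kappa$ of degree $f$. Let $\overline T$ be the normalization of the projective closure of $T$ in that extension. For each integer $0\leq j<\rho$, Lemma~\ref{lem:poles} shows that $\sigma\mapsto\beta^j(h\sigma)_j$ is a $\cc$-linear map
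\[
S_{2c}^H\longrightarrow H^0\big(\overline T,\mathcal O(2c(j+1))\big).
\]
By Lemma~\ref{lem:standard}(1), the target has dimension at most $(2c\rho)^Df\deg T+D$. So the orbit imposes at most $C_2f\deg T$ linear conditions. Summing over the orbits and over $T$ gives~\eqref{eq:count}.

\emph{Step 2: averaging.}
Put
\[
\theta_i=\frac{C_2}{d}\sum_{T\in\mathcal T,\ g_T\neq1}\deg T\cdot\fpr(g_T,G/H_i).
\]
By Lemma~\ref{lem:degree}, the average of the $\theta_i$ is at most $C_1C_2\epsilon$. We take $\epsilon=\eta/(C_1C_2)$, which depends only on $n$ and $\eta$. Then $\theta_i<1$ for at least $(1-\eta)k$ indices. Let $H=H_i$ for such an index. By~\eqref{eq:count} and Proposition~\ref{prop:projection}(4), there is a non-zero admissible $\sigma\in S_{2c}^H$.

\emph{Step 3: from arcs to divisors.}
Let $E$ be a prime divisor on a $G$-model over $W$, and assume that $b:=e_H(E)>1$. We claim that $\ord_E(s\sigma)\geq\rho b$, where $s\sigma$ is regarded as a section of $4cA$.

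Linearize the action of the inertia group of $E$ in $H$ at a general point of $E$. We obtain an invariant formal curve transverse to $E$. It has a parameter, which we call $t^{1/b}$, on which the inertia group acts by a faithful character. Choose a coordinate $x_j$ that does not vanish at the point. Restricting $u/x_j^{\deg u}$ to the curve defines a homomorphism $\Gamma\colon S\to\cc[[t^{1/b}]]$. It maps $R$ into $\cc[[t]]$, and its monodromy $g$ generates the inertia group. In particular, $g\in H\setminus\{1\}$. Since the point is general,
\[
\ord_Es=b\ord_t\Gamma(s)\qquad\text{and}\qquad\ord_E\sigma=b\ord_t\Gamma(\sigma).
\]
If $\ord_t\Gamma(s)\geq\rho$, the claim holds. Otherwise, Lemma~\ref{lem:specialize} gives $T$ and $h$ with $h^{-1}g_Th=g$. As $\sigma$ is admissible, the same lemma gives $\ord_t\Gamma(\sigma)\geq\rho$. This proves the claim.

Multiply $s\sigma$ by the $4c$-th power of the section in Proposition~\ref{prop:projection}(1). The result is a non-zero form $\omega\in H^0(W,4cmK_W)^H$ with $\ord_E\omega\geq\rho\,e_H(E)$ whenever $e_H(E)>1$. Lemma~\ref{lem:descent} and the choice of $\rho$ finish the proof.
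\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:volume}]
This is the case $k=1$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:CS}]
Put $G=\Bir(W)$, and let $g^G$ be the conjugacy class of an element $g\neq1$. Then $\fpr(g,G/H_i)=|g^G\cap H_i|/|g^G|$. The sets $g^G\cap H_i$ are disjoint, so $\sum_i\fpr(g,G/H_i)\leq1$. Since no $W/H_i$ is of general type, Theorem~\ref{thm:main} gives $k<1/\epsilon(n,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:hurwitz}]
Let $W$ be the Galois closure and $G$ the monodromy group. Then $Y$ is birational to $W/H$ and the general fiber of $f$ is $G/H$. Take $\epsilon(n)=\epsilon(n,1/2)$. Theorems~\ref{introthm:volume} and~\ref{thm:HMX} give
\[
\vol(Y)\geq\frac{[G:H]}{2}\cdot\frac{\vol(W)}{|G|}\geq\frac{\deg f}{2m_0^n}.\qedhere
\]
\end{proof}

\section{Monodromy groups of Lie type}\label{sec:monodromy}

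This section contains the proof of Theorem~\ref{introthm:monodromy}. We use the following consequence of~\cite[Theorem 1]{LS91}. There is a function $\delta(q)$, tending to zero as $q\to\infty$, such that every non-trivial element of a simple group of Lie type over $\ff_q$ has fixed point ratio at most $\delta(q)$ in every faithful primitive action of that group. By passing to a maximal block system, the same bound holds in every non-trivial transitive action.

\begin{lemma}\label{lem:fpr}
There is a function $\delta'(q)$, tending to zero as $q\to\infty$, with the following property. Let $G$ be a primitive permutation group with a minimal normal subgroup $M=T_1\times\dots\times T_t$, where the $T_i$ are simple of Lie type over $\ff_q$. Then $\fpr(g)\leq\delta'(q)$ for all $g\neq1$.
\end{lemma}

\begin{proof}
The group $M$ is transitive, so its normal subgroup $T_i$ has no fixed point. Hence the non-trivial elements of $T_i$ have fixed point ratio at most $\delta(q)$.

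Suppose that $g$ does not centralize $T_i$, and let $g_1,\dots,g_k$ be its distinct conjugates under $T_i$. We have $k!\geq|T_i|$, so $k$ tends to infinity with $q$. A common fixed point of $g_a$ and $g_b$ is fixed by $g_ag_b^{-1}$. The Cauchy--Schwarz inequality, applied to the sum of the indicator functions of the fixed sets, gives
\[
\fpr(g)^2\leq\frac1k+\max_{a\neq b}\fpr(g_ag_b^{-1}).
\]
The elements $g_ag_b^{-1}$ lie in $M$, and they lie in $T_i$ if $g\in M$. We apply the inequality first to the non-trivial elements of $M$, and then to all elements that do not centralize $M$. A non-trivial element that centralizes the transitive group $M$ has no fixed point.
\end{proof}

To handle Galois closures that are not of general type, we need the following two results.

\begin{theorem}\label{thm:recent}
The following statements hold.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{HJL26}; see also~\cite{OAI26}.)} A projective klt pair $(X,B)$ with rational coefficients and $K_X+B$ pseudo-effective has a good minimal model.
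\item {\rm(\cite[Theorem 1.1]{GSS26}.)} Let $F$ be a projective klt variety of dimension $m$ with $K_F\sim_\qq0$, equipped with the singular Ricci-flat K\"ahler metric of~\cite{EGZ09} in an ample class. Then the metric completion of the smooth locus of $F$, with its volume measure, is an ${\rm RCD}(0,2m)$ space.
\end{enumerate}
\end{theorem}

From (2) we only use the Bishop--Gromov inequality~\cite{Stu06}. The next proof follows the approach to the Margulis lemma of Breuillard, Green, and Tao~\cite{BGT12}.

\begin{lemma}\label{lem:jordan}
Let $T$ be a non-abelian finite simple group acting faithfully on a variety $F$ of dimension at most $n$. If $F$ is rationally connected or has Kodaira dimension zero, then $|T|$ is bounded in terms of $n$.
\end{lemma}

\begin{proof}
If $F$ is rationally connected, then $T$ has a normal abelian subgroup of bounded index by~\cite[Theorem 1.8]{PS16} and~\cite[Theorem 1.1]{Bir21}. This bounds $|T|$.

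Assume that $\kappa(F)=0$ and that $F$ is a $T$-model. Apply Theorem~\ref{thm:recent}(1) to $F/T$ with its branch divisor, and normalize the resulting model in $\cc(F)$. In this way, we may assume that $F$ is klt with $K_F\sim_\qq0$. The Ricci-flat metric in an invariant ample class is unique, so $T$ acts by isometries.

Choose a smooth point $p$ with trivial stabilizer, and put $B(r)=\{g\in T:{\rm dist}(p,gp)\leq r\}$. These sets are symmetric, and $B(r)B(r')\subseteq B(r+r')$. By the Bishop--Gromov inequality and a packing argument, $B(2r)$ is covered by $5^{2n}$ left translates of $B(r)$. So each $B(r)$ is a $5^{2n}$-approximate group. By~\cite[Theorem 1.6]{BGT12}, there is an integer $C=C(n)$ with the following property. For every $r>0$, there are subgroups $N\trianglelefteq T'\leqslant T$ such that $T'/N$ is nilpotent, $N\subseteq B(r)^4$, and $B(r)$ meets at most $C$ left cosets of $T'$.

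Let $r_0$ be minimal such that $B(r_0)$ generates $T$, and take $r=Cr_0$. The set $B(r)$ contains $B(r_0)^C$, so it meets at least $\min\{C+1,[T:T']\}$ cosets. Hence $[T:T']\leq C$. We may assume that $|T|>C!$, and then $T'=T$. As $T$ is simple and non-abelian, $N=T$. Thus $T=B(4Cr_0)$ is covered by boundedly many translates of $B(r_0/2)$. This set generates a proper subgroup, which therefore has bounded index. Since $T$ is simple, $|T|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:monodromy}]
Let $W$ be the Galois closure of $f$ and $G$ the monodromy group, so that $Y$ is birational to $W/H$. The action on $G/H$ is primitive. Hence all minimal normal subgroups of $G$ are isomorphic, and they are powers of a simple group $T$ of Lie type over $\ff_q$. We may assume that $|T|$ exceeds the bound of Lemma~\ref{lem:jordan}.

We claim that there is a dominant equivariant map $W\dashrightarrow W'$ to a variety of general type on which $G$ acts faithfully. If $W$ is of general type, we take $W'=W$. If $W$ is uniruled, consider its maximal rationally connected fibration. In the remaining case, $0\leq\kappa(W)<\dim W$ by~\cite{BDPP13} and Theorem~\ref{thm:recent}(1), and we consider the Iitaka fibration.

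Both fibrations are equivariant. The kernel of the action on the base acts faithfully on a very general fiber, which is rationally connected or has Kodaira dimension zero. By Lemma~\ref{lem:jordan}, this kernel contains no copy of $T$. So it contains no minimal normal subgroup of $G$, and it is trivial. Replacing $W$ with the base, the claim follows by induction on the dimension.

The variety $W'$ has positive dimension, since $G\neq1$. The map $W'/H\to W'/G$ has Galois closure $W'$ and the same monodromy as $f$. For large $q$, Lemma~\ref{lem:fpr} shows that Theorem~\ref{introthm:hurwitz} applies to it. So $W'/H$ is of general type. As it is dominated by $Y$, we get
\[
\deg f\leq v\max_{j\leq n}C(j).
\]
Since $|T|\leq(\deg f)!$, this bounds $q$.
\end{proof}

\section{Examples and questions}

We close with examples that show the limits of the theorems, two further applications, and two questions.

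\begin{example}\label{ex:product}
Let $W$ be a product of $n$ hyperelliptic curves of genus at least two. The hyperelliptic involution of each factor has a uniruled quotient. Hence $k(n)\geq n$ in Theorem~\ref{introthm:CS}. If the curves are equal, take $G=(\zz/2)^n\rtimes S_n$, and let $H$ be generated by one of these involutions. Then $\fpr(g,G/H)\leq1/n$ for all $g\neq1$. So $\epsilon(n,\eta)<1/n$ in Theorem~\ref{introthm:volume}.
\end{example}

\begin{example}\label{ex:elliptic}
Let $Y$ be the rational elliptic surface given by a general pencil of plane cubics. Let $f\colon Y\dashrightarrow Y$ be multiplication by a prime $p$ on the fibers. The monodromy of the pencil is ${\rm SL}_2(\zz)$, so the monodromy group of $f$ is $\ff_p^2\rtimes{\rm SL}_2(\ff_p)$, acting on $\ff_p^2$. This action is primitive, and its non-trivial elements have fixed point ratio at most $1/p$. Hence the hypothesis on the Galois closure in Theorem~\ref{introthm:hurwitz} cannot be dropped. Also, Theorem~\ref{introthm:monodromy} does not extend to arbitrary composition factors.
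\end{example}

\begin{example}
Let $W\subset\pp^{n+1}$ be a hypersurface of general type, with arbitrary singularities. A point of $\pp^{n+1}$ is a \emph{Galois point} if the projection $W\dashrightarrow\pp^n$ from it is Galois. A birational self-map of $W$ that preserves the projections from two distinct points is the identity. By Theorem~\ref{introthm:CS}, there are at most $k(n)$ Galois points, whatever the degree of $W$.
\end{example}

\begin{example}\label{ex:powers}
Let $f\colon Y\dashrightarrow X$ be indecomposable, with Galois closure of general type and general fiber $\Omega$. Assume that the socle of the monodromy group is not a product of alternating groups. Then $\fpr(g,\Omega)\leq4/7$ for $g\neq1$ by~\cite[Corollary 1]{GM98}, so $\fpr(g,\Omega^j)\leq(4/7)^j$. We apply Theorem~\ref{thm:main} to the stabilizers of the points of $\Omega^j$. It follows that, for some $j$ depending only on $n$, the $j$-fold fiber product of $Y$ over $X$ has a dominant component of general type. This holds for groups over small fields as well.
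\end{example}

Our method does not reach $j=1$ in the last example, because a transvection over $\ff_2$ fixes half of all vectors in every rank.

\begin{question}\label{q:small}
In the setting of Theorem~\ref{introthm:monodromy}, is the rank of the simple group also bounded in terms of $n$ and $v$?
\end{question}

For curves, the threshold in~\eqref{eq:curves} is linear in $\eta$. Our proof uses jets of order about $1/\eta$, and it gives a threshold of the form $\eta^{O(1/\eta)}$ as $\eta\to0$.

\begin{question}
For fixed $n$, can $\epsilon(n,\eta)$ be taken to be a constant times a power of $\eta$?
\end{question}

\end{document}
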